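\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sstr}{\mathcal S}
\newcommand{\Pclass}{\mathsf P}
\newcommand{\NPclass}{\mathsf{NP}}
\newcommand{\EXPclass}{\mathsf{EXP}}
\newcommand{\Ppar}{\mathsf P_{\mathrm{par}}}
\newcommand{\NPpar}{\mathsf{NP}_{\mathrm{par}}}
\newcommand{\Berry}{\operatorname{Berry}}
\newcommand{\Arr}{\operatorname{Arr}}
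\newcommand{\List}{\operatorname{List}}
\newcommand{\Same}{\operatorname{Same}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bits}{\{0,1\}}

\title{A short proof of the pairing obstruction to $\Pclass=\NPclass$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unit-cost computation over structures of finite signature with two distinct available elements. Prunescu recently proved that such a structure satisfies $\Pclass\ne\NPclass$ whenever it has a pairing function, and thereby answered the final question in Poizat's \emph{Les petits cailloux}. We give a short proof based on Berry's paradox. An atomic diagram serves as a name for the least element that realizes it, and by counting some element has no name. If $\Pclass=\NPclass$, a polynomial-time machine recognizes the nameless elements. The diagram of its run on the least of them is then a name for that element. The proof needs no universal machine, no time hierarchy theorem, and no encoding of programs, formulas, or configurations. It treats primitive and definable pairings together, allows arbitrary program constants, and gives the stronger conclusion that $\NPclass$ is not closed under complementation.
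\end{abstract}

\section{Introduction}
\label{sec:introduction}

The unit-cost machines of Blum, Shub and Smale \cite{BSS,BCSS} were carried over to arbitrary first-order structures by Goode \cite{Goode} and Poizat \cite{Poizat1995}. Each structure then has its own classes $\Pclass$ and $\NPclass$. They coincide in the infinite structures of finite signature built by Hemmerling \cite{Hemmerling}, Ga\ss ner \cite{Gassner}, and Prunescu \cite{PrunescuJSL}. An older proposal for such an example, due to Poizat \cite{Poizat1995,Poizat2000}, starts from a binary operation that merges any tuple into a single element.

\begin{question}[Poizat]
\label{question:poizat}
Can Malcev's free algebra of finite binary trees, with two distinct named elements, be expanded by a unary predicate so that $\Pclass=\NPclass$?
\end{question}

Prunescu \cite{Prunescu2026} showed that it cannot. His main theorem gives $\Pclass\ne\NPclass$ for every structure of finite signature that has two distinct available elements and operations $*,L,R$ with
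\begin{equation}
 L(u*v)=u,\qquad R(u*v)=v,
 \label{eq:pairing}
\end{equation}
whether or not programs may use arbitrary constants \cite[Theorem~3.6]{Prunescu2026}. He extends it to injective binary operations without projections and to definable pairings \cite[Theorem~4.2, Corollary~4.11]{Prunescu2026}. His proof encodes machine configurations as elements, verifies exponentially long traces within the polynomial hierarchy, and obtains a contradiction from a time hierarchy theorem, which is proved with a universal machine over the structure.

Theorem~\ref{thm:main} below contains these three statements, and its proof does not encode computations. We attach a numerical rank to each element, and say that an atomic diagram of a prescribed size \emph{names} the elements of least rank that realize it. There are more ranks than diagrams, so some elements are nameless. No polynomial-time machine accepts exactly the nameless elements, because the diagram of an accepting run on a least one would name it. On the other hand, a pairing allows one to define namelessness with a fixed number of quantifier blocks, so $\Pclass=\NPclass$ would supply such a machine.

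Two ingredients are shared with \cite{Prunescu2026}, and both are proved again here: the storage of an exponentially long array in one element, and the standard removal of quantifier blocks under a collapse. The coding of large tables by pairing is also familiar from lower bounds for theories of pairing functions and trees \cite{FerranteRackoff,Vorobyov}. Following a single computation path is a standard method for unit-cost lower bounds \cite{BSS,Meer}. Berry's paradox was turned into incompleteness proofs by Chaitin \cite{Chaitin} and Boolos \cite{Boolos}. Obtaining a hard object by counting, and selecting one with a few quantifiers, is the method of Stockmeyer and Meyer \cite{StockmeyerMeyer} and Kannan \cite{Kannan} for Boolean circuits. The contribution of this paper is to apply it to the atomic diagrams of single runs.

\section{Computation and diagrams over a structure}
\label{sec:computation}

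\subsection{Machines and complexity classes}

We work in the model of \cite[Section~2.2]{Prunescu2026}. The structure $\Sstr$ has universe $S$, a finite signature, and two distinct elements $0,1$ that are \emph{available}, that is, values of ground terms. A machine is a finite program acting on finitely many tapes. Each cell holds an element of $S$ or one of finitely many control symbols, among them the blank. In one step the machine can move a head, copy a cell, write or test a control symbol, write a constant or the value of a primitive function, or branch on equality or a primitive relation. A nondeterministic machine can also write an arbitrary element of $S$. Inputs are finite tuples over $S$, measured by their number of entries. A relation among several tuples is regarded as a language by self-delimiting concatenation.

The polynomial-time classes are written $\Pclass(\Sstr)$ and $\NPclass(\Sstr)$ if only the constants of the signature may be used. They are written $\Ppar(\Sstr)$ and $\NPpar(\Sstr)$ if each machine may use finitely many further elements of $S$, its \emph{program constants}. We shall refute the hypothesis
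\begin{equation}
 \NPpar(\Sstr)\text{ is closed under complementation.}
 \tag{C}\label{eq:C}
\end{equation}

\begin{lemma}[Consequences of a collapse]
\label{lem:closure}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\NPclass(\Sstr)$ is closed under complementation, then \eqref{eq:C} holds.
\item Under \eqref{eq:C}, the class $\NPpar(\Sstr)$ is closed under Boolean connectives and under existential and universal quantification over tuples of polynomial length, with entries in $S$ or in $\bits$. In particular, it contains every relation that is first-order definable with parameters.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $X$ be accepted in polynomial time $p$ with program constants $\bar c$. Make the machine read these constants from its input, and cut it off after $p(|\bar x|)$ of its original steps. This gives $Y\in\NPclass(\Sstr)$ with $X=\{\bar x:(\bar c,\bar x)\in Y\}$. A machine for the complement of $Y$, run on $(\bar c,\bar x)$, accepts the complement of $X$.

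(b) For a conjunction, run both machines. For an existential quantifier, guess the tuple, checking if required that it is binary. Negation is given by \eqref{eq:C}, and these three operations generate the others. The last assertion follows because each fixed atomic formula can be evaluated in constant time.
\end{proof}

\subsection{The diagram of a run}

Let $\rho_1,\ldots,\rho_s$ be the following relations on $S$: equality, the primitive relations, the graphs of the primitive functions, and the singletons of the constants of the signature. By adding dummy arguments, give them a common arity $r$. The \emph{diagram} of a tuple $\bar u=(u_1,\ldots,u_k)$ is the set
\[
 \{(j,i_1,\ldots,i_r):\rho_j(u_{i_1},\ldots,u_{i_r})\text{ holds}\}.
\]
Thus the tuples of length $k$ have at most $2^{sk^r}$ different diagrams.

\begin{lemma}[Repeating a run]
\label{lem:run}
Suppose that a machine $M$ has an accepting run on $(u_1,\ldots,u_m)$, and that every element of $S$ occurring in this run is an entry of $\bar u=(u_1,\ldots,u_k)$, where $k\geq m$. Let $\bar u'\in S^k$ have the same diagram as $\bar u$, with $u_i'=u_i$ whenever $u_i$ is a program constant of $M$. Then $M$ accepts $(u_1',\ldots,u_m')$.
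\end{lemma}
\begin{proof}
Since equality is among the $\rho_j$, the map $u_i\mapsto u_i'$ is well defined. Apply it to every data cell throughout the run. Head moves, copies, guesses, and instructions on control symbols remain legal. Program constants are unchanged. Because the diagrams agree, function values and constants of the signature remain correct, and each test keeps its outcome. We obtain an accepting run on $(u_1',\ldots,u_m')$.
\end{proof}

\section{Pairing, names, and the problem \texorpdfstring{$\Berry$}{Berry}}
\label{sec:pairing}

In this section $*:S^2\to S$ is an injective map whose graph is first-order definable in $\Sstr$, possibly with parameters. Any primitive operation satisfying \eqref{eq:pairing} is such a map. We define $L,R$ by \eqref{eq:pairing} on the image of $*$, and as the identity elsewhere. Their graphs are then first-order definable too.

\subsection{Arrays and ranks}

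For $T\in S$ and a binary word $w$, let $T[w]$ be obtained from $T$ by reading $w$ from left to right, applying $L$ for each $0$ and $R$ for each $1$. Order words of equal length lexicographically, and put
\[
 \Arr_d(T)=\bigl(T[w]\bigr)_{w\in\bits^d}\in S^{2^d}.
\]
\emph{Every tuple of length $2^d$ has this form} (compare \cite[Lemma~3.1]{Prunescu2026}). This follows by induction on $d$, since $\Arr_0(T)=(T)$ and $\Arr_{d+1}(T*T')$ is $\Arr_d(T)$ followed by $\Arr_d(T')$.

Given $n\geq1$, we henceforth set $d=rn+s$. In $\Arr_d(x)$, replace every entry other than $1$ by $0$, and read the result as a binary numeral, most significant digit first. This number is the \emph{rank} $\rk_n(x)$. Since every binary tuple of length $2^d$ is an array, $\rk_n$ takes exactly $2^{2^d}$ values.

\subsection{Elements without a name}

In the next definition the tuple $\bar z$ fixes the input length and provides room for program constants.

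\begin{definition}[Names]
\label{def:name}
Let $\bar z\in S^n$, $n\geq1$. A \emph{list for $x$ over $\bar z$} is a tuple of length $2^n$ that begins with $(x,\bar z)$. Such a list \emph{names} $x$ if
\[
 \rk_n(x)\leq\rk_n(y)
\]
for every $y$ that has a list over $\bar z$ with the same diagram. Define
\[
 \Berry=\bigcup_{n\geq1}\bigl\{(x,\bar z)\in S^{n+1}:
        \text{no list for $x$ over $\bar z$ names $x$}\bigr\}.
\]
\end{definition}

\begin{lemma}[Counting]
\label{lem:count}
For every $n\geq1$ and $\bar z\in S^n$ there is an $x$ with $(x,\bar z)\in\Berry$.
\end{lemma}
\begin{proof}
If two elements are named by lists over $\bar z$ with the same diagram, the rank of each is at most that of the other. So each diagram accounts for at most one rank of a named element. There are at most $2^{s2^{rn}}$ diagrams and exactly $2^{2^{rn+s}}$ ranks. As $s<2^s$, some rank is not the rank of a named element.
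\end{proof}

\begin{proposition}[Berry's paradox]
\label{prop:lower}
$\Berry\notin\NPpar(\Sstr)$.
\end{proposition}
\begin{proof}
Suppose that a nondeterministic machine $M$ accepts $\Berry$ in polynomial time $p$. Choose $n\geq1$ and $\bar z\in S^n$ so that $n+1+p(n+1)\leq2^n$ and $\bar z$ contains all program constants of $M$. By Lemma~\ref{lem:count}, there is an $x$ with $(x,\bar z)\in\Berry$; take one with $\rk_n(x)$ least.

Fix an accepting run of $M$ on $(x,\bar z)$. Each step writes at most one element. Appending the written elements to $(x,\bar z)$ and padding with zeros therefore gives a list $\bar u$ for $x$ over $\bar z$. Suppose that $y$ has a list over $\bar z$ with the same diagram. The two lists agree on $\bar z$ and satisfy the same equalities, so they agree wherever a program constant occurs. By Lemma~\ref{lem:run}, $M$ accepts $(y,\bar z)$. Thus $(y,\bar z)\in\Berry$, and $\rk_n(x)\leq\rk_n(y)$ by the choice of $x$. Hence $\bar u$ names $x$, contrary to $(x,\bar z)\in\Berry$.
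\end{proof}

\subsection{The obstruction}

\begin{proposition}[Expressing namelessness]
\label{prop:upper}
Under \eqref{eq:C}, $\Berry\in\NPpar(\Sstr)$.
\end{proposition}
\begin{proof}
We transcribe Definition~\ref{def:name}, representing lists by arrays. Each relation below carries the word $1^n$ as a further argument, so that words of length $n$ or $d$ have polynomial length. Lemma~\ref{lem:closure}(b) shows in turn that the following relations belong to $\NPpar(\Sstr)$.
\begin{enumerate}[label=(\roman*)]
\item $T[w]=u$. Guess the intermediate values along $w$ and check each against the graph of $L$ or $R$. These graphs are first-order definable, and hence in $\NPpar(\Sstr)$.

\item $\List(T,x,\bar z)$, meaning that $\Arr_n(T)$ begins with $(x,\bar z)$. Apply (i) to the first $n+1$ words of length $n$.

\item $\Same(T,T')$, meaning that $\Arr_n(T)$ and $\Arr_n(T')$ have the same diagram. This is
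\[
 \forall w_1,\ldots,w_r\in\bits^n\ \bigwedge_{j=1}^{s}
 \Bigl(\rho_j\bigl(T[w_1],\ldots,T[w_r]\bigr)\leftrightarrow
       \rho_j\bigl(T'[w_1],\ldots,T'[w_r]\bigr)\Bigr),
\]
where, for given words, the $2r$ entries are guessed and checked by (i).

\item $\rk_n(x)\leq\rk_n(y)$. Comparing the first digit at which the ranks differ, we can write its negation as
\[
 \exists w\in\bits^d\ \Bigl(x[w]=1\ \land\ y[w]\ne1\ \land\
 \forall v\in\bits^d\,\bigl(v<w\rightarrow(x[v]=1\leftrightarrow y[v]=1)\bigr)\Bigr).
\]
\end{enumerate}
Every list is $\Arr_n(T)$ for some $T$. Therefore $(x,\bar z)\in\Berry$ if and only if
\[
 \neg\exists T\,\Bigl(\List(T,x,\bar z)\land
 \forall y\,\forall T'\,\bigl(\List(T',y,\bar z)\land\Same(T,T')
 \rightarrow\rk_n(x)\leq\rk_n(y)\bigr)\Bigr).
\]
A last application of Lemma~\ref{lem:closure}(b) completes the proof.
\end{proof}

\begin{theorem}[Pairing obstruction]
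\label{thm:main}
Let $\Sstr$ be a structure of finite signature with two distinct available elements. Suppose that some injective map $S^2\to S$ is first-order definable in $\Sstr$ with parameters, as is the case if $\Sstr$ has operations satisfying \eqref{eq:pairing}. Then neither $\NPclass(\Sstr)$ nor $\NPpar(\Sstr)$ is closed under complementation. In particular,
\[
 \boxed{\Pclass(\Sstr)\ne\NPclass(\Sstr),\qquad
        \Ppar(\Sstr)\ne\NPpar(\Sstr).}
\]
The same holds for every expansion of $\Sstr$ by finitely many functions, relations, and constants.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:lower} and~\ref{prop:upper} refute \eqref{eq:C}. By Lemma~\ref{lem:closure}(a), $\NPclass(\Sstr)$ is not closed under complementation either, whereas both deterministic classes are. A finite expansion again satisfies the hypotheses.
\end{proof}

\begin{remark}[Where the hypotheses enter]
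Finiteness of the signature bounds the number of diagrams. The pairing provides more ranks than diagrams, and it allows a quantifier over elements to range over lists of length $2^n$. The latter use depends on guessing and comparing arbitrary elements at unit cost, so the argument says nothing about the classical $\Pclass$ versus $\NPclass$ problem.
\end{remark}

\section{Malcev's algebra and arithmetic}
\label{sec:malcev}

Malcev's algebra on a nonempty set $G$ consists of the finite formal terms built from $G$ with one binary symbol $*$. We name two distinct terms $0$ and $1$. The following consequences recover the separations in \cite[Section~4]{Prunescu2026}.

\begin{corollary}[Negative answer to Question~\ref{question:poizat}]
The conclusions of Theorem~\ref{thm:main} hold in every finite expansion of Malcev's algebra. This includes the expansion by any unary predicate, with or without projections.
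\end{corollary}
\begin{proof}
The formal term $u*v$ determines $u$ and $v$.
\end{proof}

\begin{corollary}[Arithmetic]
The conclusions of Theorem~\ref{thm:main} hold in every finite expansion of $(\mathbb N;+,\cdot,0,1)$ and of $(\mathbb N;+,x\mapsto2^x,0,1)$.
\end{corollary}
\begin{proof}
In the first structure use $(x+y)^2+x$. Its integer square root is $x+y$, so it determines $x$ and $y$. In the second use $2^{x+y+1}+2^x$, whose nonzero binary digits are at positions $x$ and $x+y+1$.
\end{proof}

\section{Concluding observations}
\label{sec:conclusion}

In \cite{Prunescu2026} the hard language is defined by simulating programs. Placing it in the polynomial hierarchy therefore requires a description, inside the structure, of tapes, configurations, transitions, and traces. The language $\Berry$ is defined by diagrams alone, and its definition already has a fixed number of quantifier blocks. Its lower bound examines one run of one machine from outside. Since the projections enter only through their graphs, no separate simulation is needed when they are absent from the signature.

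The trace method also shows that, with primitive pairing and projections, $\EXPclass(\Sstr)$ lies in the second level of the polynomial hierarchy \cite[Proposition~3.5]{Prunescu2026}. The present argument neither uses nor reproves that inclusion. It does apply directly to nondeterministic machines, because Lemma~\ref{lem:run} concerns a single accepting run. This is why it yields $\NPclass(\Sstr)\ne\mathsf{coNP}(\Sstr)$, a conclusion not stated in \cite{Prunescu2026}, with no further work.

\end{document}
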